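\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{te}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator*{\argmin}{argmin}

\begin{document}

\title{Linearly convergent mirror descent with model tracking for distributed optimization under relative smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study networks whose nodes minimize the average of private convex costs that are smooth, and possibly strongly convex, relative to a kernel $h$. The rate of centralized mirror descent on such problems depends only on the relative constants. The available distributed guarantees need further regularity of $h$, because consensus errors are estimated in a norm and a general kernel does not supply one. We remove this requirement with a method called Distributed Model Tracking (DMT). Each node 1) tracks the coefficients of the upper models built by all nodes, 2) filters the result so that every past model has a positive weight, and 3) minimizes the filtered model. For every Legendre kernel, the last iterate at every node converges at the centralized rate up to absolute constants: linearly for relatively strongly convex costs, and as $O(1/k)$ for convex costs. The network may be directed and time-varying. With mixing time $\tau$ and relative condition number $\kappa$, accuracy $\varepsilon$ takes $O(\tau\kappa\log(1/\varepsilon))$ communication rounds. We prove matching worst-case lower bounds for distributed Bregman first order methods with unlimited local computation.
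\end{abstract}

\section{Introduction}

Let $n$ nodes form a network, and let node $i$ hold a convex cost $f_i$ on $\RR^p$. Together they want to minimize
\begin{equation}\label{problem}
F(x)=\frac1n\sum_{i=1}^n F_i(x),\qquad F_i=f_i+r,
\end{equation}
where $r$ is a common convex regularizer or constraint. In Poisson inverse problems, optimal design and other applications, the gradients $\nabla f_i$ are not Lipschitz continuous. The costs are instead $L$-smooth and $\mu$-strongly convex \emph{relative} to a kernel $h$, with $\mu\ge0$ \cite{BBT,LFN}.

The centralized theory of this class is well understood. Let $\kappa=L/\mu$, and let $D_0$ bound the Bregman distance between a solution and the initial point. Mirror descent reaches accuracy $\varepsilon$ in $\lceil N(\varepsilon)\rceil$ iterations \cite{LFN}, where
\begin{equation}\label{Neps}
N(\varepsilon)=\kappa\log\Big(1+\frac{\mu D_0}{\varepsilon}\Big)\ \text{ if }\mu>0,\qquad
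N(\varepsilon)=\frac{LD_0}{\varepsilon}\ \text{ if }\mu=0.
\end{equation}
No regularity constant of $h$ enters this bound. The rate $O(1/k)$ is optimal for general kernels \cite{DTAB}; see \cite{AO} for the entropy.

Distributed versions of mirror descent have also been studied at length. The methods in \cite{DAW,XWK,YHHJ} use strongly convex kernels and diminishing steps, and do not come with linear rates. Reference \cite{SS} obtains local exponential convergence in continuous time. In \cite{SFS}, a global linear rate and an ergodic $O(1/k)$ rate are certified through matrix inequalities. There $h$ must be strongly convex with a Lipschitz gradient, and the certificates depend on these two constants.

Qiu, Zeng, Mei and Zhang \cite{QZMZ} point out that the customary assumptions exclude nearly all kernels used in practice, and ask whether mirror descent can be soundly combined with consensus mixing. They prove an $O(1/k)$ stationarity bound for nonconvex costs, provided that $\nabla^2h$ is uniformly continuous in a relative sense. This condition covers many kernels, but not $-\sum_t\log x_t$ or $\|x\|^4$ unless a quadratic is added. Smoothed decentralized Bregman methods for composite and stochastic problems are developed in \cite{XJWZ}. To our knowledge, two questions have remained open for convex costs. Can a consensus based method attain the centralized rate (\ref{Neps}), in particular the linear rate, with no regularity of the kernel? And how many communication rounds are necessary?

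This paper answers both. We propose the Distributed Model Tracking (DMT) method. It uses one gradient and one Bregman proximal step per node and iteration, together with a fixed number $\tau$ of gossip rounds that depends only on the network. For every Legendre kernel, all nodes are $\varepsilon$-optimal after $O(1+N(\varepsilon))$ iterations. Here $L$ and $\mu$ are the \emph{averages} of the local constants, and a node needs to know only its own smoothness constant. Heterogeneity of the costs adds only a logarithmic number of iterations' worth of gossip, once, at the start. On a fixed graph with Laplacian condition number $\chi$ one has $\tau=O(\sqrt\chi\log n)$. Conversely, we show that Bregman first order methods need $\Omega(R\,N(\varepsilon))$ rounds on every graph of diameter $R$. This makes the bound $O(\sqrt\chi\log n\,N(\varepsilon))$ optimal in the worst case.

Let us relate these results to the techniques they use. Tracking an average through differences is standard \cite{DS,NOS}, and Newton--Raphson consensus \cite{VZCPS} applies it to the coefficients of quadratic models. Our normalization is that of push-sum \cite{KDG}. Several gossip rounds per iteration are used, for example, in \cite{YLZZ}. Minimizing an average of upper models built at different points is the principle of MISO \cite{Mairal} and its Bregman version \cite{LTAP}. These ideas do not combine directly, since tracking gives \emph{negative} weights to some past models, and a model with a negative weight is no longer an upper bound. The new ingredient is a filter that makes all weights positive and keeps the tracking exact. The analysis then needs no norm. The lower bound splits a chain function between two groups of nodes, as in \cite{AS,SBBLM}, and approximates a nonsmooth instance, as in \cite{DTAB}. In \cite{DTAB}, calls to the kernel are counted. Here they are free, so we construct a kernel that reveals nothing.

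The results have the following limits. Each $F_i$ must be convex and bounded below, and the nodes need an upper bound on the mixing time. The lower bounds hold for the class of methods defined in Section 5, with a worst-case kernel and dimension. The factor $\log n$ is shown to be necessary only when the local constants may differ.

Section 2 states the assumptions. Section 3 presents the method and its convergence analysis. Section 4 treats specific networks and counts the rounds, Section 5 proves the lower bounds, and Section 6 concludes.

\section{Preliminaries}

We use the terminology of \cite{Rock}. The first assumption concerns the functions known to all nodes.

\medskip
\noindent{\bf Assumption A1.} The kernel $h:\RR^p\to(-\infty,\infty]$ is closed, proper, convex and Legendre, that is, essentially smooth and strictly convex on $C=\operatorname{int}\dom h$. The function $r$ is closed, proper and convex, and $C\cap\dom r\neq\emptyset$.
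\medskip

Let $X=\dom h\cap\dom r$, and define the Bregman distance
\[
D(u,x)=h(u)-h(x)-\nabla h(x)^T(u-x),\qquad x\in C.
\]

\noindent{\bf Assumption A2.} Each $f_i$ is finite on $\dom h$ and differentiable on $C$. There are constants $L_i>0$ and $0\le\mu_i\le L_i$ such that, for $u\in\dom h$ and $x\in C$,
\begin{equation}\label{relative}
\mu_iD(u,x)\le f_i(u)-f_i(x)-\nabla f_i(x)^T(u-x)\le L_iD(u,x).
\end{equation}
Each $F_i$ is bounded below on $X$, and $F$ has a minimizer $x^*$ on $X$.
\medskip

We write
\[
L=\frac1n\sum_iL_i,\qquad \mu=\frac1n\sum_i\mu_i,\qquad
\Delta=F(x^*)-\frac1n\sum_i\inf_XF_i .
\]
The number $\Delta\ge0$ measures how much the local problems disagree. Adding constants to the $f_i$ changes neither $\Delta$ nor the method. In Section 3 we therefore assume $\inf_XF_i=0$ for all $i$, so that
\begin{equation}\label{normal}
F_i\ge0\ \text{ on }X,\qquad F(x^*)=\Delta .
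\end{equation}

At iteration $k$ the nodes mix their data with a matrix $P^k$, which stands for a block of consecutive communication rounds.

\medskip
\noindent{\bf Assumption A3.} Each $P^k\in\RR^{n\times n}$ has positive entries and unit column sums, and
\[
\max_jP^k_{ij}\le(1+\delta_k)\min_jP^k_{ij},\qquad i=1,\ldots,n,
\]
where $\delta_k=\delta:=1/64$ for $k\ge1$, and $0\le\delta_0\le\delta$.
\medskip

Section 4 shows how ordinary gossip produces such matrices. The Legendre property is used only through the following standard fact.

\begin{lemma}\label{three}
Suppose that A1 holds. Let $M=\sigma h+\rho r+\ell$, with $\sigma,\rho>0$ and $\ell$ affine. Assume that $M\ge cD(\cdot,x')$ on $X$ for some $c>0$ and $x'\in C$. Then $M$ has a unique minimizer $x$, it lies in $C\cap X$, and
\[
M(u)\ge M(x)+\sigma D(u,x),\qquad u\in X .
\]
\end{lemma}

{\em Proof.} We have $\nabla h(x')\in\operatorname{int}\dom h^*$ \cite[Theorem 26.5]{Rock}, so $D(\cdot,x')$ has bounded level sets \cite[Corollary 14.2.2]{Rock}. Hence the closed function $M$ attains its minimum, say at $x$. By the sum rule \cite[Theorem 23.8]{Rock}, $0\in\sigma\partial h(x)+\rho\,\partial r(x)+\nabla\ell$. Since $\partial h$ is empty outside $C$ \cite[Theorem 26.1]{Rock}, we get $x\in C$. The subgradient inequality for $r$ at $x$ gives the stated bound, and strict convexity on $C$ gives uniqueness. $\Box$

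\section{Distributed Model Tracking method}

Subsection 3.1 defines the method, and Subsection 3.2 identifies the function that each node minimizes. Linear convergence is proved in Subsection 3.3. Subsection 3.4 bounds the cost at the last iterate, with or without strong convexity.

\subsection{The proposed method}

Split the local cost as $f_i=2L_ih-(2L_ih-f_i)$. Keeping the first part and linearizing the second at $x\in C$ gives the model
\[
m_i(u;x)=f_i(x)+\nabla f_i(x)^T(u-x)+2L_iD(u,x)+r(u).
\]
By (\ref{relative}), its excess $e_i(u;x)=m_i(u;x)-F_i(u)$ satisfies
\begin{equation}\label{excess}
L_iD(u,x)\le e_i(u;x)\le(2L_i-\mu_i)D(u,x),\qquad u\in X .
\end{equation}
With a vector $v=(g,\sigma,\rho)\in\RR^p\times\RR\times\RR$ we associate the function
\[
[v](u)=\sigma h(u)+\rho r(u)-g^Tu,\qquad u\in X,
\]
and we write $\sigma(v)=\sigma$. Up to a constant, $m_i(\cdot;x_i^k)$ equals $[v_i^k]$, where
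\begin{equation}\label{vdef}
v_i^k=\big(2L_i\nabla h(x_i^k)-\nabla f_i(x_i^k),\ 2L_i,\ 1\big).
\end{equation}
Models can thus be averaged by exchanging $p+2$ numbers.

One could mix the vectors $v_i^k$ afresh at each iteration. With a fixed number of rounds, however, the costs $F_j$ would receive slightly unequal weights, and the iterates would be biased. Step 3 below removes this bias by mixing differences. Step 4 compensates for the negative weights that the differences introduce.

\medskip
\noindent{\bf Algorithm 1: DMT -- distributed implementation}\\
Node $i$ requires $L_i$ and a point $x_i^0\in C$.
\begin{itemize}
\item[1] Each node $i$ sets $k=0$ and $y_i^0=v_i^{-1}=0\in\RR^{p+2}$.
\item[2] Each node $i$ computes $v_i^k$ from (\ref{vdef}).
\item[3] The nodes communicate, and node $i$ obtains
\[
y_i^{k+1}=\sum_jP^k_{ij}\big(y_j^k+v_j^k-v_j^{k-1}\big),\qquad
\hat y_i^{k+1}=y_i^{k+1}/\sigma(y_i^{k+1}).
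\]
\item[4] Each node $i$ sets $z_i^1=\hat y_i^1$ if $k=0$, and $z_i^{k+1}=\frac12(z_i^k+\hat y_i^{k+1})$ otherwise.
\item[5] Each node $i$ computes $x_i^{k+1}=\argmin_{u\in X}[z_i^{k+1}](u)$.
\item[6] Increase $k$ by one and return to Step 2.
\end{itemize}

\noindent{\bf Remark.} Step 5 is an ordinary Bregman proximal step. For $r=0$ it amounts to applying $\nabla h^*$ to the first $p$ entries of $z_i^{k+1}$.

\subsection{The filtered models}

We first write $z_i^k$ as a combination of the vectors $v_j^l$. For $0\le l<k$, let
\[
\Phi^{k,l}=P^{k-1}\cdots P^l,\qquad
\pi_i^k=\frac1{nL}\sum_j\Phi^{k,0}_{ij}L_j>0,\qquad
Q^{k,l}_{ij}=\Phi^{k,l}_{ij}/\pi_i^k .
\]
Set $Q^{k,k}=0$ and $a^{k,l}_{ij}=Q^{k,l}_{ij}-Q^{k,l+1}_{ij}$. Step 3 gives
\[
y_i^k=\sum_{l=0}^{k-1}\sum_j\Phi^{k,l}_{ij}(v_j^l-v_j^{l-1}).
\]
Since $\sigma(v_j^l)=2L_j$ for all $l\ge0$, it follows that $\sigma(y_i^k)=2nL\pi_i^k$ and
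\[
2L\hat y_i^k=\frac1n\sum_{l=0}^{k-1}\sum_ja^{k,l}_{ij}v_j^l .
\]
Step 4 gives $z_i^k=\sum_{m=0}^{k-1}b_{k,m}\hat y_i^{m+1}$, with weights
\[
b_{k,0}=2^{1-k},\qquad b_{k,m}=2^{m-k}\quad(1\le m<k)
\]
that sum to one. Therefore
\begin{equation}\label{zrep}
2Lz_i^k=\frac1n\sum_{l=0}^{k-1}\sum_jc^{k,l}_{ij}v_j^l,\qquad
c^{k,l}_{ij}=\sum_{m=l}^{k-1}b_{k,m}\,a^{m+1,l}_{ij}.
\end{equation}
Let $\omega^k_{ij}=\sum_{l<k}c^{k,l}_{ij}$ be the total weight that node $i$ gives to node $j$, and put
\[
\theta=\frac1{20},\qquad \eta_k=3\delta_02^{-k}.
\]
Note that $\eta_k\le3/128<\theta$ for $k\ge1$. The next lemma shows that every individual weight is positive, while the total weights become equal geometrically fast.

\begin{lemma}\label{weights}
Suppose that A3 holds. Then, for all $i,j$ and $0\le l<k$,
\[
|c^{k,l}_{ij}-b_{k,l}|\le\theta\,b_{k,l},\qquad
|\omega^k_{ij}-1|\le\eta_k,\qquad
\sum_j\omega^k_{ij}L_j=nL .
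\]
\end{lemma}

{\em Proof.} Fix $i$ and $k$. For $l<k$, let $I_l$ be the smallest interval that contains the entries of row $i$ of $Q^{k,l}$. For $l\le k-2$ we have $Q^{k,l}=Q^{k,l+1}P^l$. The columns of $P^l$ are probability vectors, so $I_l\subseteq I_{l+1}$. Moreover, $P^l_{mj}-P^l_{mj'}\le\delta_lP^l_{mj'}$ by A3, and thus
\[
Q^{k,l}_{ij}-Q^{k,l}_{ij'}
=\sum_m\big(Q^{k,l+1}_{im}-\min I_{l+1}\big)\big(P^l_{mj}-P^l_{mj'}\big)\le\delta_l|I_{l+1}| .
\]
Also $|I_{k-1}|\le\delta_{k-1}\min I_{k-1}$ by A3. Hence
\begin{equation}\label{osc}
|I_l|\le\delta_l\cdots\delta_{k-1}\min I_l .
\end{equation}
By the definition of $\pi_i^k$,
\begin{equation}\label{mean}
\sum_jQ^{k,0}_{ij}L_j=nL .
\end{equation}
So $1\in I_0\subseteq I_l$, and (\ref{osc}) yields
\[
|a^{k,k-1}_{ij}-1|\le\delta,\qquad
|a^{k,l}_{ij}|\le|I_{l+1}|\le\delta^{k-l-1}\ \ (l\le k-2),\qquad
|Q^{k,0}_{ij}-1|\le\delta_0\delta^{k-1}.
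\]
These bounds hold for every $k$. Using $b_{k,m}\le2^{m-l}b_{k,l}$ for $m\ge l$, we obtain
\[
|c^{k,l}_{ij}-b_{k,l}|\le b_{k,l}\Big(\delta+\sum_{t\ge1}(2\delta)^t\Big)
=\Big(\frac1{64}+\frac1{31}\Big)b_{k,l}\le\theta\,b_{k,l}.
\]
Next, $\sum_{l\le m}a^{m+1,l}_{ij}=Q^{m+1,0}_{ij}$, so $\omega^k_{ij}=\sum_mb_{k,m}Q^{m+1,0}_{ij}$. The last claim now follows from (\ref{mean}), and
\[
|\omega^k_{ij}-1|\le2^{1-k}\delta_0\sum_{m\ge0}(2\delta)^m\le\eta_k .\qquad\Box
\]

Define the filtered model of node $i$ on $X$ by
\begin{equation}\label{Mdef}
M_i^k=\frac1n\sum_{l<k}\sum_jc^{k,l}_{ij}m_j(\cdot;x_j^l)
=\frac1n\sum_j\omega^k_{ij}F_j+\frac1n\sum_{l<k}\sum_jc^{k,l}_{ij}e_j(\cdot;x_j^l).
\end{equation}

\begin{lemma}\label{model}
Suppose that A1--A3 hold. Then DMT is well defined. For all $i$ and $k\ge1$ we have $x_i^k\in C\cap X$ and
\begin{align}
M_i^k(u)&\ge M_i^k(x_i^k)+2LD(u,x_i^k),\qquad u\in X,\label{growth}\\
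M_i^k(x_i^k)&\ge(1-\eta_k)F(x_i^k).\label{upper}
\end{align}
\end{lemma}

{\em Proof.} Assume by induction that $x_j^l\in C$ for all $j$ and $l<k$. By (\ref{zrep}), $M_i^k$ equals $2L[z_i^k]$ up to a constant. By Lemma \ref{weights}, the coefficient of $h$ in $M_i^k$ is $2L$, and that of $r$ is positive. All terms on the right of (\ref{Mdef}) are nonnegative, by (\ref{normal}), (\ref{excess}) and Lemma \ref{weights}. Keeping one of them gives $M_i^k\ge n^{-1}c^{k,0}_{i1}L_1D(\cdot,x_1^0)$. So Lemma \ref{three} applies and yields $x_i^k\in C\cap X$ and (\ref{growth}). Keeping the first sum gives (\ref{upper}). $\Box$

\subsection{Global linear convergence rate}

Fix $D_0>0$ with $D_0\ge\max_iD(x^*,x_i^0)$, and let
\[
d_0=2LD_0,\qquad d_k=2L\max_iD(x^*,x_i^k)\quad(k\ge1).
\]
Take $u=x^*$ in (\ref{growth}), and bound $M_i^k(x^*)$ by (\ref{Mdef}), (\ref{excess}) and Lemma \ref{weights}. This gives the basic inequality
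\begin{equation}\label{basic}
M_i^k(x_i^k)+2LD(x^*,x_i^k)\le(1+\eta_k)\Delta+\sum_{l<k}\nu_i^{k,l}d_l,
\end{equation}
where
\[
\nu_i^{k,l}=\frac1{2nL}\sum_jc^{k,l}_{ij}(2L_j-\mu_j)\ge0 .
\]
The following lemma solves recursions with these coefficients. We use the notation
\[
\alpha=\frac{\mu}{8L}\in\Big[0,\frac18\Big],\qquad q=1-\alpha,\qquad S_k=\sum_{m=0}^{k-1}q^m .
\]

\begin{lemma}\label{recursion}
Suppose that A3 holds.
\begin{itemize}
\item[(a)] For all $i$ and $k\ge1$ we have $S_k\le7+\sum_{l<k}\nu_i^{k,l}S_l$.
\item[(b)] Let $\xi_0,\beta\ge0$, and let $\xi_k\le\max_i\sum_{l<k}\nu_i^{k,l}\xi_l+\eta_k\beta$ for $1\le k\le K$. Then $\xi_k\le q^k(\xi_0+4\delta_0\beta)$ for $k\le K$.
\end{itemize}
\end{lemma}

{\em Proof.} Write $\nu_l=\nu_i^{k,l}$. Lemma \ref{weights} gives $\nu_l\le1.05\,b_{k,l}$ and
\[
1-\sum_l\nu_l=\frac1{2nL}\sum_j\omega^k_{ij}\mu_j\in[3.8\alpha,\ 4.2\alpha].
\]
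Since $b_{k,0}=\sum_{t\ge k}2^{-t}$, every nonnegative nondecreasing function $\psi$ satisfies
\begin{equation}\label{delay}
\sum_l\nu_l\,\psi(k-l)\le1.05\sum_{t\ge1}2^{-t}\psi(t).
\end{equation}

(a) We have $\alpha S_k\le1$ and $S_k-S_l\le k-l$. Taking $\psi(t)=t$ in (\ref{delay}), we get
\[
S_k-\sum_l\nu_lS_l=\Big(1-\sum_l\nu_l\Big)S_k+\sum_l\nu_l(S_k-S_l)\le4.2+2.1<7 .
\]

(b) Taking $\psi(t)=q^{-t}-1$ in (\ref{delay}) and using $\alpha\le1/8$, we get
\[
\sum_l\nu_lq^{l-k}\le1-3.8\alpha+\frac{2.1\alpha}{1-2\alpha}\le1 .
\]
Induction now gives $q^{-k}\xi_k\le\xi_0+\beta\sum_{m=1}^k\eta_mq^{-m}$. The last sum is at most $3\delta_0/(2q-1)\le4\delta_0$. $\Box$

\begin{te}\label{linear}
Suppose that A1--A3 hold. Then, for every node $i$ and every $k\ge0$,
\[
D(x^*,x_i^k)\le\Big(1-\frac{\mu}{8L}\Big)^k\Big(D_0+\frac{4\delta_0\Delta}{L}\Big).
\]
\end{te}

{\em Proof.} By (\ref{upper}) and the minimality of $x^*$, we have $M_i^k(x_i^k)\ge(1-\eta_k)\Delta$. So (\ref{basic}) implies
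\[
d_k\le\max_i\sum_{l<k}\nu_i^{k,l}d_l+2\eta_k\Delta .
\]
Apply Lemma \ref{recursion}(b) with $\beta=2\Delta$, and divide by $2L$. $\Box$

\subsection{Convergence of the cost at the last iterate}

In the centralized method the cost decreases at each step, which turns a bound on the sum of the errors into a bound on the last one. For DMT we use the minimal values of the filtered models instead. Let
\[
U_k=\max_iM_i^k(x_i^k),\qquad V_k=\min_iM_i^k(x_i^k).
\]
Up to a geometrically small error, the largest new value does not exceed the smallest old one.

\begin{lemma}\label{descent}
Suppose that A1--A3 hold. Then $U_{k+1}\le V_k+6\eta_kU_k$ for $k\ge1$. Consequently, $U_k\le\frac43U_1$ for all $k\ge1$, and
\begin{equation}\label{monotone}
U_K\le V_k+16\eta_kU_1,\qquad1\le k<K .
\end{equation}
\end{lemma}

{\em Proof.} Define a function that is common to all nodes,
\[
E_k=\frac1n\sum_{l<k}\sum_jb_{k,l}\,e_j(\cdot;x_j^l)\ge0 .
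\]
By (\ref{Mdef}), Lemma \ref{weights} and the definition of $b_{k,l}$, we have on $X$
\begin{equation}\label{compare}
|M_i^k-F-E_k|\le\theta E_k+\eta_kF,\qquad
E_{k+1}=\frac12E_k+\frac1{2n}\sum_je_j(\cdot;x_j^k).
\end{equation}
Fix $k$, and write $x_i=x_i^k$ and $M_i=M_i^k$. Let $\bar E=\max_iE_k(x_i)$, attained at $i=o$, and put
\[
\bar F=\max_iF(x_i),\qquad s=\theta\bar E+\eta_k\bar F .
\]
At each of the points $x_1,\ldots,x_n$, every $M_i$ is within $s$ of $F+E_k$. Any two models therefore differ there by at most $2s$.

We first bound $V_k$ from below. For every $i$,
\[
M_i(x_i)\ge M_o(x_i)-2s\ge M_o(x_o)-2s\ge F(x_o)+\bar E-3s .
\]

Next we bound $U_{k+1}$ from above. By (\ref{growth}) and $M_o(x_j)\ge M_o(x_o)$,
\[
2LD(x_o,x_j)\le M_j(x_o)-M_j(x_j)+M_o(x_j)-M_o(x_o)\le4s .
\]
With (\ref{excess}) and (\ref{compare}), this gives $E_{k+1}(x_o)\le\bar E/2+2s$. Evaluating each $M_i^{k+1}$ at $x_o$ and using (\ref{compare}) for $k+1$, we get
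\[
U_{k+1}\le(1+\eta_{k+1})F(x_o)+(1+\theta)(\bar E/2+2s).
\]

Subtracting the two bounds yields
\[
U_{k+1}-V_k\le\frac{\eta_k}2\bar F-\frac{1-\theta}2\bar E+(5+2\theta)s
=5.6\,\eta_k\bar F-0.22\,\bar E .
\]
By (\ref{upper}), $\bar F\le\frac{128}{125}U_k$, and the first claim follows.

Since $V_k\le U_k$, we get $U_k\le U_1\exp(6\sum_m\eta_m)\le U_1e^{18/64}\le\frac43U_1$. Hence $U_{m+1}\le V_m+8\eta_mU_1$ for all $m\ge1$. Chaining these inequalities from $m=k$ to $K-1$, with $\sum_{m\ge k}\eta_m=2\eta_k$, gives (\ref{monotone}). $\Box$

We can now state the main convergence result. It covers both $\mu=0$ and $\mu>0$.

\begin{te}\label{last}
Suppose that A1--A3 hold. Then, for every node $i$ and every $K\ge2$,
\[
F(x_i^K)-F(x^*)\le\frac{30LD_0+500\,\delta_0\Delta}{\Gamma_K},\qquad
\Gamma_K=\sum_{t=1}^{K-1}\Big(1-\frac\mu{8L}\Big)^{-t}\ge K-1 .
\]
\end{te}

{\em Proof.} Let $\gamma=U_K-\Delta$ and $\beta=\Delta+16U_1$. We claim that
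\begin{equation}\label{gamma}
\gamma\,\Gamma_K\le7(d_0+4\delta_0\beta).
\end{equation}
This is clear if $\gamma\le0$, so let $\gamma>0$. By (\ref{monotone}), $M_i^k(x_i^k)\ge\Delta+\gamma-16\eta_kU_1$ for $1\le k<K$. Inserting this into (\ref{basic}) gives
\[
d_k\le\max_i\sum_{l<k}\nu_i^{k,l}d_l-\gamma+\eta_k\beta,\qquad1\le k<K .
\]
By Lemma \ref{recursion}(a), the sequence $\xi_k=d_k+\gamma S_k/7$ satisfies the hypothesis of Lemma \ref{recursion}(b) up to index $K-1$, and $\xi_0=d_0$. Hence
\[
\gamma S_{K-1}/7\le q^{K-1}(d_0+4\delta_0\beta).
\]
Since $q^{1-K}S_{K-1}=\Gamma_K$, this is (\ref{gamma}).

By (\ref{upper}) and Lemma \ref{descent},
\[
F(x_i^K)\le\frac{U_K}{1-\eta_K}\le U_K+2\eta_KU_1 .
\]
Also $\Gamma_K\le2^K$, so $\eta_K\Gamma_K\le3\delta_0$. Together with (\ref{gamma}), this gives
\[
\big(F(x_i^K)-\Delta\big)\Gamma_K\le7d_0+28\delta_0\Delta+454\,\delta_0U_1 .
\]
Finally, (\ref{basic}) with $k=1$ gives $U_1\le\frac{131}{128}\Delta+d_0$. As $\delta_0\le1/64$, the right hand side above is at most $15d_0+500\delta_0\Delta$. $\Box$

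\medskip
\noindent{\bf Remark.} The proof of Theorem \ref{last} does not use the minimality of $x^*$. The theorem therefore holds for any comparison point $x^*\in X$, with $D_0$ and $\Delta$ defined from that point. This is useful for $h(x)=-\sum_t\log x_t$, where the infimum of $F$ need not be attained in $\dom h$.

\section{Variants of the mixing step}

The variants of DMT differ only in how $P^k$ is produced. Subsection 4.1 gives three gossip schemes, and Subsection 4.2 counts the rounds and lists what the nodes must know.

\subsection{Fixed, time-varying and directed networks}

Call a matrix \emph{admissible} if it satisfies the conditions of A3 with $\delta=1/64$. Let $\tau$ be a number of rounds that suffices to apply an admissible matrix, and let $J=\one\one^T/n$. A matrix $P$ with unit column sums is admissible whenever
\begin{equation}\label{suff}
\|P-J\|_2\le\frac1{129n},
\end{equation}
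since all its entries then lie between $128/(129n)$ and $130/(129n)$.

\textbf{Fixed graphs.} Let $\mathcal L$ be the Laplacian of a connected undirected graph. Let $\lambda_2$ and $\lambda_n$ be its smallest and largest nonzero eigenvalues, and let $\chi=\lambda_n/\lambda_2$. We use Chebyshev gossip, as in \cite{SBBLM}. The scaled Chebyshev polynomial $\psi$ of degree $\tau$ with $\psi(0)=1$ satisfies $|\psi|\le2e^{-2\tau/\sqrt\chi}$ on $[\lambda_2,\lambda_n]$. So $P=\psi(\mathcal L)$ satisfies (\ref{suff}) for
\begin{equation}\label{taufixed}
\tau=\Big\lceil\tfrac12\sqrt\chi\,\log(258n)\Big\rceil .
\end{equation}

\textbf{Time-varying graphs.} Let round $t$ apply a doubly stochastic matrix $W_t$. Suppose that every product $\Pi$ of $\tau_0$ consecutive matrices satisfies $\|\Pi-J\|_2\le1/2$. Then every product of
\begin{equation}\label{tauvar}
\tau=\tau_0\lceil\log_2(129n)\rceil
\end{equation}
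consecutive matrices satisfies (\ref{suff}).

\textbf{Time-varying directed graphs.} Let the $W_t$ be only column stochastic, with positive diagonals and with all positive entries at least $w>0$. Suppose that the union of the graphs of any $b$ consecutive rounds is strongly connected. The set reached from a given node then grows in every $b$ rounds until it contains all nodes. So a product of $bn$ consecutive matrices has all entries in $[w',1]$, where $w'=w^{bn}$. Multiplying a row on the right by such a product does not decrease its smallest entry, and shrinks the range of its entries by a factor of at most $1-w'$. Hence
\[
\tau=bn\big(1+\lceil\log(64/w')/w'\rceil\big)
\]
rounds suffice. This is only a worst-case estimate, and any valid $\tau$ may be used.

\subsection{Communication cost and tuning parameters}

\begin{cor}\label{rounds}
Suppose that A1 and A2 hold, and that admissible matrices can be applied in $\tau$ rounds each. Let $P^k$ be admissible for $k\ge1$, and let $P^0$ be a product of
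\[
m=1+\Big\lceil\log_{64}\Big(1+\frac{250\Delta}{LD_0}\Big)\Big\rceil
\]
admissible matrices. Then $F(x_i^K)-F(x^*)\le\varepsilon$ at every node after $K=1+\lceil32N(\varepsilon)\rceil$ iterations. These take $\tau\big(m+\lceil32N(\varepsilon)\rceil\big)$ communication rounds.
\end{cor}

{\em Proof.} By (\ref{osc}), a product of $m$ admissible matrices satisfies A3 with $\delta_0=\delta^m$. Thus $\delta_0\Delta\le LD_0/250$, and Theorem \ref{last} bounds the error by $32LD_0/\Gamma_K$. If $\mu=0$, then $\Gamma_K=K-1\ge32LD_0/\varepsilon$. If $\mu>0$, then
\[
\Gamma_K=\frac{q^{1-K}-1}\alpha\ge\frac{e^{\alpha(K-1)}-1}\alpha
\ge\frac{(1+\mu D_0/\varepsilon)^4-1}\alpha\ge\frac{32LD_0}\varepsilon .\qquad\Box
\]

DMT has no step size to tune. Node $i$ uses its own $L_i$ and the gossip scheme, and nobody needs $L$, $\mu$ or $\varepsilon$. The longer first block is optional. With $m=1$, Theorem \ref{last} gives the same order of complexity with $D_0+\Delta/L$ in place of $D_0$.

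On a fixed graph one may also sum exactly along a spanning tree. This gives $P^k=J$ with $\tau$ at most twice the diameter, and centralized mirror descent could then be run directly. The content of Section 3 is that inexact averaging, with an accuracy that does not depend on $h$, $\kappa$ or $\varepsilon$, does as well.

\section{Lower bounds}

We now show that the product of the network term and $N(\varepsilon)$ in Corollary \ref{rounds} cannot be reduced. Throughout this section $r=0$, $\dom h=\RR^p$, and all nodes start at $0$.

We use the model of \cite{SBBLM}, extended by the Bregman operations. In a \emph{distributed Bregman first order method} on a connected undirected graph, each node has a memory. The memory is a subspace of $\RR^p$, initially $\{0\}$. Before and after each round, node $i$ may enlarge it any finite number of times by one of the vectors
\[
\nabla f_i(x),\qquad\nabla h(x),\qquad
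\argmin_u\big\{\sigma h(u)+\rho f_i(u)-x^Tu\big\},
\]
where $x$ is in its memory, $\sigma>0$ and $\rho\ge0$. In a round, each node adds the entire memories of its neighbors to its own. The output of a node must lie in its memory. This class contains DMT, as well as methods with primal mixing, dual mixing or exact local Bregman proximal steps.

\begin{te}\label{lower}
Let $L_1,\ldots,L_n>0$. Let $\mathcal A$ and $\mathcal B$ be sets of nodes at distance $R\ge1$, each with $\sum L_i\ge nL/3$. Let either $\mu_i=0$ for all $i$, or $\mu_i=L_i/\kappa$ for all $i$ with $\kappa\ge25$. For every $D_0>0$ and every integer $T\ge0$ there are a dimension $p$, a kernel $h$ and costs $f_i$ with the following properties. They satisfy A1 and A2, with $D(x^*,0)\le D_0$ and $\Delta\le\mu D_0$. Every output $u$ of every distributed Bregman first order method after $T$ rounds satisfies
\[
F(u)-F(x^*)\ge
\begin{cases}
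\dfrac{LD_0}{7(T/R+2)},&\mu=0,\\[3mm]
\dfrac{\mu D_0}4\exp\Big(-\dfrac{25\,T}{\kappa R}\Big),&\mu>0 .
\end{cases}
\]
\end{te}

{\em Proof.} \emph{The instance.} Let $p=\lfloor T/R\rfloor+2$. For $u=(u_1,\ldots,u_p)$, put $u_0=1$. For a small $s\in(0,1)$, define
\[
\varphi(t)=\sqrt{t^2+s^2}-s+st^2 .
\]
This function is smooth, even and strongly convex. It satisfies $\varphi(0)=0$, $\varphi(t)\ge\max\{0,|t|-s\}$ and $\varphi(2)\le2+4s$.

Let $\lambda=(L-\mu)/3$ and $\zeta=1-4\mu/\lambda$. Thus $\zeta=1$ if $\mu=0$, and $\zeta=1-12/(\kappa-1)\ge1/2$ otherwise. Take weights $w_t=w_0\zeta^t$ for $0\le t<p$, scaled so that $W:=\sum_tw_t=D_0/\varphi(2)$. Define
\[
g_{\mathcal A}(u)=\sum_{t\text{ even}}w_t\varphi(u_t-u_{t+1}),\qquad
g_{\mathcal B}(u)=\sum_{t\text{ odd}}w_t\varphi(u_t-u_{t+1}),
\]
\[
h(u)=\sum_{t=0}^{p-1}w_t\big[\varphi(u_t-u_{t+1})+\varphi(u_t+u_{t+1})\big].
\]
The kernel is smooth and strongly convex on $\RR^p$, hence Legendre. It is invariant under sign changes of $u_1,\ldots,u_p$. In particular $\nabla h(0)=0$, so $D(u,0)\le h(u)$. Also $h(\one)=D_0$.

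By the assumption on the two sets, we can choose $\lambda_i\in[0,L_i-\mu_i]$ with $\sum_{\mathcal A}\lambda_i=\sum_{\mathcal B}\lambda_i=n\lambda$. Set
\[
f_i=\mu_ih+\lambda_ig_{\mathcal A}\ \ (i\in\mathcal A),\qquad
f_i=\mu_ih+\lambda_ig_{\mathcal B}\ \ (i\in\mathcal B),
\]
and $f_i=\mu_ih$ at the remaining nodes. The functions $g_{\mathcal A}$, $g_{\mathcal B}$, $h-g_{\mathcal A}$ and $h-g_{\mathcal B}$ are convex, so (\ref{relative}) holds. Furthermore,
\[
f_i\ge0,\qquad F=\mu h+\lambda(g_{\mathcal A}+g_{\mathcal B}),\qquad F(\one)=\mu D_0 .
\]
If $\mu=0$, then $x^*=\one$. If $\mu>0$, then $x^*$ exists and $\mu h(x^*)\le F(x^*)\le\mu D_0$. In both cases $D(x^*,0)\le D_0$ and $\Delta\le F(x^*)\le\mu D_0$.

\emph{Spread of information.} For $0\le m<p$, let $Z_m=\{u:u_t=0\text{ for }t>m\}$. Let $H_m=\mathcal A$ for even $m$, and $H_m=\mathcal B$ for odd $m$. The subspace $Z_m$ is the fixed space of the reflection that changes the signs of $u_{m+1},\ldots,u_p$ simultaneously. This reflection preserves $h$, and it preserves $f_i$ for $i\notin H_m$. The gradient of an invariant function at a fixed point is fixed, and so is the unique minimizer of an invariant function. Hence the local operations of every node outside $H_m$ preserve $Z_m$.

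We claim that, while fewer than $mR$ rounds have been completed, all memories lie in $Z_m$. For $m=0$ there is nothing to prove. Assume the claim for some $m<p-1$. A memory can leave $Z_m$ only through a local operation at a node of $H_m$, or by receiving a vector outside $Z_m$. So, after $t$ rounds, a node whose memory is not in $Z_m$ is within distance $t-mR$ of $H_m$. For $t<(m+1)R$, the memories of the nodes in $H_{m+1}$ thus remain in $Z_m$. The operations of all other nodes preserve $Z_{m+1}$. This proves the claim for $m+1$. Since $T<(p-1)R$, every output satisfies $u_p=0$.

\emph{The error.} Let $\xi_t=|u_t-u_{t+1}|$. From $u_0=1$ and $u_p=0$ we get $\sum_t\xi_t\ge1$. If $\mu=0$, then
\[
F(u)-F(x^*)\ge\lambda w_0(1-ps)=\frac{LD_0(1-ps)}{3p\,\varphi(2)} .
\]
For small $s$ this is at least $LD_0/(7p)$, which gives the first bound.

Now let $\mu>0$. We have
\[
\varphi(u_t-u_{t+1})+\varphi(u_t+u_{t+1})\ge2u_t-2s\ge2-2s-2\sum_{m<t}\xi_m ,
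\]
and $\sum_{t\ge m}w_t\le w_m/(1-\zeta)=\lambda w_m/(4\mu)$. Therefore
\[
\mu h(u)\ge(2-2s)\mu W-\frac\lambda2\sum_mw_m\xi_m .
\]
We also have $g_{\mathcal A}(u)+g_{\mathcal B}(u)\ge\sum_mw_m\xi_m-sW$ and $F(x^*)\le\mu D_0\le(2+4s)\mu W$. Combining these bounds, and using $\lambda w_0\ge4\mu W$, we obtain
\[
F(u)-F(x^*)\ge\frac\lambda2w_{p-1}-s(6\mu+\lambda)W
\ge W\big(2\mu\zeta^{p-1}-s(6\mu+\lambda)\big).
\]
The right hand side does not depend on $u$, and tends to $\mu D_0\zeta^{p-1}$ as $s\to0$. For small $s$ it is at least half of this limit. Finally, $\zeta\ge1/2$ and $\zeta\ge e^{-24/(\kappa-1)}\ge e^{-25/\kappa}$, so $\zeta^{p-1}\ge\frac12e^{-25T/(\kappa R)}$. This gives the second bound. $\Box$

\begin{cor}\label{optimal}
Consider the problems with given averages $L$ and $\mu$, with $D(x^*,0)\le D_0$ and $\Delta\le LD_0$. Let either $\mu=0$ and $\varepsilon\le LD_0/28$, or $\kappa\ge25$ and $\varepsilon\le\mu D_0/8$. The optimal worst-case number of rounds of a distributed Bregman first order method is
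\begin{itemize}
\item[(a)] $\Theta(R\,N(\varepsilon))$ on every connected graph of diameter $R\ge1$;
\item[(b)] $\Theta(\sqrt\chi\,\log n\;N(\varepsilon))$ on a family of fixed graphs with arbitrarily large $\chi$ and $n$;
\item[(c)] $\Theta(\tau_0\log n\;N(\varepsilon))$ on a family of time-varying graphs with arbitrarily large $\tau_0$ and $n$.
\end{itemize}
DMT with gossip attains the bounds in (b) and (c).
\end{cor}

{\em Proof.} In the stated range $N(\varepsilon)\ge1$, and $m=O(1)$ in Corollary \ref{rounds}. That corollary gives the upper bounds, using a spanning tree, (\ref{taufixed}) and (\ref{tauvar}), respectively. It remains to prove the lower bounds.

(a) Take two nodes at distance $R$, and give each of them at least a third of the total $nL$. By Theorem \ref{lower}, accuracy $\varepsilon$ on all instances requires
\[
T\ge R\Big(\frac{LD_0}{7\varepsilon}-2\Big)\quad(\mu=0),\qquad
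T\ge\frac{\kappa R}{25}\log\frac{\mu D_0}{4\varepsilon}\quad(\mu>0).
\]
Both are $\Omega(R\,N(\varepsilon))$.

(b) We use subdivided expanders, which also serve in Euclidean lower bounds; see \cite{YK} and the work cited there. There is a constant $c_0>0$ for which $3$-regular graphs with $\lambda_2\ge c_0$ exist on arbitrarily many vertices \cite{HLW}. Take one with $n_0\ge2\ell$ vertices, and replace each edge by a path of $\ell$ edges. The new graph has $n\le2\ell n_0\le n_0^2$ nodes and diameter at least $\ell\log_4n_0$.

Let $g$ be a function on its nodes. Let $\mathcal E_e$ be the sum of the squared increments of $g$ along path $e$, and let $\mathcal E=\sum_e\mathcal E_e$. Let $\bar g$ be the mean of $g$ over the original vertices. By the Cauchy--Schwarz inequality and the spectral gap, the sum of $(g-\bar g)^2$ over those vertices is at most $\ell\mathcal E/c_0$. A node $j$ on a path $e$ with endpoint $i$ satisfies $(g_j-\bar g)^2\le2(g_i-\bar g)^2+2\ell\mathcal E_e$. Summing gives $\sum_j(g_j-\bar g)^2=O(\ell^2)\mathcal E$, so $\lambda_2=\Omega(\ell^{-2})$. As $\lambda_n\le6$, we get $\chi=O(\ell^2)$. A tent function on a single path shows that $\chi=\Omega(\ell^2)$ as well. The diameter is thus $\Omega(\sqrt\chi\log n)$, and (a) applies.

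(c) Take such an expander on $n$ vertices, without subdivision. Let it be active in every $b$-th round, with $W_t=I-\mathcal L/6$, and let $W_t=I$ in the other rounds. Then $\tau_0=\Theta(b)$. By (a), $\Omega(\log n\,N(\varepsilon))$ active rounds are needed. $\Box$

\medskip
\noindent{\bf Remark.} If all $L_i$ are equal, one can apply Theorem \ref{lower} to the first and last thirds of a path. This gives $\Omega(\sqrt\chi\,N(\varepsilon))$ rounds, so DMT is within a factor $\log n$ of optimal on this smaller class. For the Euclidean kernel with equal constants, $O(\sqrt{\chi\kappa}\log(1/\varepsilon))$ rounds suffice \cite{SBBLM}. For general kernels, the square root in $\chi$ can be kept, and the square root in $\kappa$ cannot.

\section{Conclusions}

We considered distributed minimization of convex costs that are smooth relative to an arbitrary Legendre kernel. In the DMT method, each node minimizes a positive combination of the upper models built in the network, and the total weights of the local costs equalize geometrically. These two properties give the centralized linear and $O(1/k)$ rates at every node, with a fixed number of gossip rounds per iteration. The resulting communication cost matches our lower bounds up to absolute constants.

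Two questions remain. The first is whether the factor $\log n$ can be removed when all local constants are equal. The second is whether the same rates hold, without regularity of the kernel, when only the average of the costs is convex.

\end{document}
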